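\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Deterministic Johnson-Lindenstrauss embeddings\\ in almost linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $\eta>0$, we give a deterministic algorithm which embeds $n$ points of $\R^d$ linearly into
dimension $O(\log n)$ with constant distortion, in time $O((nd)^{1+\eta})$ times the bit length of a coordinate.
Earlier deterministic algorithms need time at least quadratic in $n$.
In dimension $O(\varepsilon^{-2}\log n)$ we obtain, in addition, distortion $1+\varepsilon$ on all but a polynomially
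small fraction of the pairs. On the remaining pairs, the distortion is only bounded by a constant.
\end{abstract}

\section{Introduction}

Johnson and Lindenstrauss \cite{JL} proved the following statement, in which $\|\cdot\|$ is the Euclidean norm.

\begin{thm}\label{thmJL}
For all $\varepsilon\in(0,\frac12)$ and $x_1,\dots,x_n\in\R^d$, there is a linear map
$f:\R^d\to\R^k$ with $k=O(\varepsilon^{-2}\log n)$ such that
\begin{equation}\label{eq:JL}
(1-\varepsilon)\|x_i-x_j\|^2\le \|f(x_i)-f(x_j)\|^2\le(1+\varepsilon)\|x_i-x_j\|^2
\end{equation}
for all $i$ and $j$.
\end{thm}

The map $f$ is usually drawn at random, and much work has gone into making it faster and less random,
cf. \cite{A,AC}. Hinrichs and Vyb\'\i ral \cite{HV} used a partial circulant matrix with random column signs.
It needs $2d$ random bits and time $O(d\log d)$ per point, and they proved \eqref{eq:JL} for $k=O(\varepsilon^{-2}\log^3n)$.
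Fast maps with a smaller $k$ may be found in \cite{KW,JPSSS}.
Kane, Meka and Nelson \cite{KMN} reached the optimal $k$ with $O(\log d+\log n\log\log n)$ random bits for fixed $\varepsilon$.

A map chosen without any randomness has to depend on the points, as it has a kernel when $k<d$.
Deterministic algorithms for finding it were given by Engebretsen, Indyk and O'Donnell \cite{EIO}, by Sivakumar \cite{S},
and by Dadush, Guzm\'an and Olver \cite{DGO}. They preserve the norms of a given list of vectors.
To preserve distances, one runs them on all $\binom n2$ differences, which takes as long as computing all the distances
directly. To our knowledge, no deterministic algorithm with almost linear running time has been published,
even for a large constant distortion.

In this note we give such an algorithm. For every fixed $\eta>0$, it runs in time
$O((nd)^{1+\eta})$ times the bit length of a coordinate and finds a linear map into dimension $O(\log n)$ with constant distortion.
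It can therefore replace the random projection in algorithms which run in almost linear time
and tolerate a constant factor. The algorithm cannot afford to look at all pairs, and it controls them indirectly.
\begin{itemize}
\item No distance is expanded much, because the map is controlled on the edges of a sparse spanner,
that is, a graph whose shortest paths approximate all the distances. We construct the spanner deterministically.
\item No distance is contracted much, because the rows of the map are chosen to remove all collisions in a small family of hash tables.
Collisions can be counted without being listed.
\item With $O(\varepsilon^{-2}\log n)$ further coordinates, almost all pairs satisfy \eqref{eq:JL},
because the edges of an expander graph satisfy it with a smaller $\varepsilon$.
\end{itemize}

Several ingredients come from hashing. We use the interval hash functions of \cite{DIIM} and
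the covering masks of Pagh \cite{P}. Greedy reduction of a collision count appears in \cite{HMP}, the removal of
dense clusters in \cite{AR}, and averaging over a whole family of projections to exclude false negatives in \cite{I,Ah}.
Randomised spanners were obtained from hashing in \cite{HIS}, and expanders were used to estimate average distances in \cite{BGS}.
For deterministic algorithms for the related nearest neighbour problem, we refer to \cite{I,ACW,KPP}.

Our result falls short of Theorem \ref{thmJL} itself, since a polynomially small fraction of the pairs may violate \eqref{eq:JL}.
We do not know whether these exceptions can be avoided in almost linear time.

\section{Deterministic embeddings}

Throughout, $n\ge2$ and $X\subset\Z^d$ is a set of at most $n$ points with diameter at most $\Delta$, where $\Delta\ge2$.
Points given in fixed precision are of this form after scaling. Running times count arithmetic operations,
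comparisons, integer parts, square roots and exponentials. The last two are needed only approximately, see Remark \ref{rem}.
The symbol $C(\eta)$ denotes constants depending only on $\eta$. Constants in $O(\cdot)$ are absolute.

\begin{thm}\label{thm1}
Let $\eta\in(0,1)$. There are a number $L\le(2/\eta)^{O(1/\eta)}$ and a deterministic algorithm which, given $X$, computes in time
$C(\eta)(nd)^{1+\eta}\log\Delta$ a linear map $g:\R^d\to\R^K$ with $K=O(\log n)$ and
$$
L^{-1}\|x-y\|\le\|g(x)-g(y)\|\le\|x-y\|,\qquad x,y\in X.
$$
If $d\le n^{\eta/20}$, one may take $L=O(\eta^{-2})$.
\end{thm}

\begin{thm}\label{thm2}
Let $\eta\in(0,1)$ and $\varepsilon\in(0,\frac12)$. There is a deterministic algorithm which, given $X$, computes in time
$C(\eta)\varepsilon^{-O(1)}(nd)^{1+\eta}\log\Delta$ a linear map $f:\R^d\to\R^k$ with $k=O(\varepsilon^{-2}\log n)$ such that
\begin{equation}\label{eq:all}
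\frac{\varepsilon}{C(\eta)}\|x-y\|^2\le\|f(x)-f(y)\|^2\le C(\eta)\|x-y\|^2,\qquad x,y\in X.
\end{equation}
Moreover, \eqref{eq:JL} holds for all but $O(n^{2-\gamma}\log\Delta)$ pairs of points of $X$, where
$\gamma=\eta/(40\ln(200/\varepsilon))$.
\end{thm}

We begin with the results which we take from the literature. The first is the main theorem of \cite{EIO}.

\begin{lem}\label{lemEIO}
Given $z_1,\dots,z_N\in\R^d$, $N\ge2$, and $\varepsilon\in(0,\frac12)$, one can compute deterministically, in time
$Nd(\log N+1/\varepsilon)^{O(1)}$, a linear map $h$ into dimension $O(\varepsilon^{-2}\log N)$ with
$\bigl|\|h(z_i)\|^2-\|z_i\|^2\bigr|\le\varepsilon\|z_i\|^2$ for all $i$.
\end{lem}

The second is the expander of Margulis, Gabber and Galil, see \cite[Theorem 8.2]{HLW}.

\begin{lem}\label{lemGG}
For every $r\ge2$ there is an $8$-regular multigraph on $r^2$ vertices, computable in time $O(r^2)$, whose adjacency matrix
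has norm at most $5\sqrt2$ on the vectors with sum zero.
\end{lem}

Finally, by \cite{ABI} one can compute in time $O(d^5)$ a number $M\le4d^2$ and vectors $v(\omega)\in\{-1,1\}^d$, $\omega\in\Z_M$,
whose coordinates are $4$-wise independent uniform signs when $\omega$ is uniform in $\Z_M$.
We call every such family \emph{admissible}. This property is preserved by shifting the index and by
multiplying the coordinates by fixed signs. For $z\in\R^d$, the second moment of $\langle v(\omega),z\rangle$ is $\|z\|^2$
and the fourth is at most $3\|z\|^4$. The Cauchy-Schwarz and Paley-Zygmund inequalities give
\begin{equation}\label{eq:PZ}
\E_\omega|\langle v(\omega),z\rangle|\le\|z\|,\qquad
\P_\omega\Bigl(|\langle v(\omega),z\rangle|\ge\frac{\|z\|}2\Bigr)\ge\frac3{16}.
\end{equation}

The rows of our matrices are picked one at a time from admissible families. The next lemma controls the
expansion of a given set of pairs, while forbidding only a few choices in each step.

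\begin{lem}\label{lemUp}
Let $E\subset X\times X$ and let $\ell\ge4\ln n$ be an integer. For $t=1,\dots,\ell$, given $v_1,\dots,v_{t-1}$, one can compute in time $O(|E|Md)$ an
admissible family $v_t(\cdot)$ and a set $\Omega_t'\subset\Z_M$ with $|\Omega'_t|<M/16$, such that the following holds.
If $v_t=v_t(\omega_t)$ with $\omega_t\notin\Omega_t'$ for every $t$, then
\begin{equation}\label{eq:up}
\sum_{t=1}^\ell\langle v_t,x-y\rangle^2\le16\,\ell\,\|x-y\|^2,\qquad (x,y)\in E.
\end{equation}
\end{lem}

\begin{proof}
We discard the pairs with $x=y$. For $e=(x,y)$ put $z_e=(x-y)/\|x-y\|$. In step $t$ we use the weights
$w_e=\exp\bigl(\frac14\sum_{s<t}\langle v_s,z_e\rangle^2\bigr)$.

Let $\zeta$ be a standard normal variable. For $a\in\R$ and $0\le\sigma\le1$ put
$$
F(a,\sigma)=\E\exp\Bigl(\frac{a\zeta}{\sqrt2}+\frac{\sigma\zeta^2}4\Bigr)
=\Bigl(1-\frac\sigma2\Bigr)^{-1/2}\exp\Bigl(\frac{a^2}{4-2\sigma}\Bigr).
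$$
The inequality $\cosh u\le e^{u^2/2}$ shows that
\begin{equation}\label{eq:F}
\tfrac12F(a+b,\sigma)+\tfrac12F(a-b,\sigma)\le F(a,\sigma+b^2)\qquad\text{if }\sigma+b^2\le1.
\end{equation}
Take an admissible family $v(\cdot)$. For signs $\xi_1,\dots,\xi_j$ define
$$
W_j=\sum_ew_e\,\E_\omega F\Bigl(\sum_{i\le j}\xi_iv(\omega)_iz_{e,i},\ \sum_{i>j}z_{e,i}^2\Bigr).
$$
By \eqref{eq:F}, one of the two values of $\xi_j$ gives $W_j\le W_{j-1}$. Keeping the partial sums, we find it in time $O(|E|M)$.
The admissible family $v_t(\omega)=(\xi_iv(\omega)_i)_{i=1}^d$ then satisfies
$$
\E_\omega\sum_ew_e\exp\bigl(\tfrac14\langle v_t(\omega),z_e\rangle^2\bigr)=W_d\le W_0=\sqrt2\sum_ew_e.
$$
Let $\Omega'_t$ consist of those $\omega$ whose choice would multiply the total weight by more than $32$.
Markov's inequality gives $|\Omega_t'|\le\sqrt2M/32<M/16$. After $\ell$ steps, every weight is at most $n^232^\ell$. Hence
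$\sum_t\langle v_t,z_e\rangle^2\le8\ln n+14\ell\le16\ell$.
\end{proof}

We now come to the main step. Fix an integer $m\ge72$ and a finite set $B$, and let $T$ be the set of all powers of two
in $[2^{-8},2m\Delta]$. Let $\ell$ be an integer with
\begin{equation}\label{eq:ell}
\ell\ge36\bigl(1+\ln(n^2m|T||B|)\bigr),
\end{equation}
and put
$$
J=\lfloor2\ell/m\rfloor+1,\qquad \Lambda=B\times T\times\{0,\dots,m-1\}\times(\F_2^J\setminus\{0\}).
$$

\begin{lem}\label{lemMain}
There is a deterministic procedure with $\ell$ rounds of the following form. In round $t$ it receives admissible families
$v_t^\beta(\cdot)$, $\beta\in B$, returns a set $\Omega_t\subset\Z_M$ with $|\Omega_t|\ge M/16$, and then
receives an arbitrary $\omega_t\in\Omega_t$. A round takes time $O(|\Lambda|(nM(d+\log n)+\ell))$.

At the end, the procedure outputs a list $E$ of at most $\ell|\Lambda|n$ pairs of points of $X$.
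Whenever $x,y\in X$, $\beta\in B$ and $\tau\in T$ satisfy
\begin{equation}\label{eq:close}
\frac1\ell\sum_{t=1}^\ell|\langle v_t^\beta(\omega_t),x-y\rangle|\le\frac\tau m,
\end{equation}
there is a point $c\in X$ with $\|x-c\|\le2\tau$ and $(c,x),(c,y)\in E$.
\end{lem}

\begin{proof}
For each $\lambda=(\beta,\tau,s,u)\in\Lambda$ we keep a \emph{table}. It consists of a partition of $X$ into cells and a subset
of \emph{live} points. Initially there is one cell and all points are live. Let $\Phi_\lambda$ be the number of ordered pairs of
live points in a common cell, the pairs $(x,x)$ included, and let $\Phi=\sum_\lambda\Phi_\lambda$.
In round $t$, the table $\lambda$ uses the hash functions
$$
h_\omega(x)=\Bigl\lfloor\frac{\langle v_t^\beta(\omega),x\rangle}\tau+\frac sm\Bigr\rfloor,\qquad\omega\in\Z_M.
$$
Below, $\Phi_\lambda$ and $\Phi$ denote the values at the start of the round.

The round begins by removing clusters. Consider each cell $P$ of each table whose set $Y$ of live points is not empty.
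Choose a point $c\in Y$ which maximises
$$
\nu(c)=\E_\omega\bigl|\{x\in Y:h_\omega(x)=h_\omega(c)\}\bigr|.
$$
Add the pairs $(c,y)$ to $E$ for all $y\in P$, live or not. Only the points of
$Y'=\{x\in Y:\|x-c\|>2\tau\}$ stay live in this cell.

Let $\psi(\omega)$ be the number of pairs in $Y'\times Y'$ with equal values of $h_\omega$. We claim that
\begin{equation}\label{eq:drop}
\E_\omega\psi(\omega)\le\tfrac56|Y|^2.
\end{equation}
If $|Y'|\le\frac89|Y|$, this follows from $\psi(\omega)\le|Y'|^2$. Suppose that $|Y'|>\frac89|Y|$.
By \eqref{eq:PZ}, each $x\in Y'$ satisfies $|\langle v_t^\beta(\omega),x-c\rangle|>\tau$, and so $h_\omega(x)\ne h_\omega(c)$,
with probability at least $3/16$. Thus $\nu(c)\le|Y|-\frac3{16}|Y'|\le\frac56|Y|$, and the choice of $c$ gives
$$
\E_\omega\psi(\omega)\le\sum_{x\in Y}\nu(x)\le|Y|\,\nu(c)\le\tfrac56|Y|^2.
$$

Let $\Psi_\lambda(\omega)$ be the sum of $\psi(\omega)$ over the cells of the table $\lambda$. We return
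$$
\Omega_t=\Bigl\{\omega:\sum_\lambda\Psi_\lambda(\omega)\le\tfrac89\Phi\Bigr\}.
$$
By \eqref{eq:drop} and Markov's inequality, $|\Omega_t|\ge(1-\frac56\cdot\frac98)M=M/16$.

After receiving $\omega_t$, we choose a vector $a_t\in\F_2^J$. In the tables with $u\cdot a_t=1$, every cell is split according
to the values of $h_{\omega_t}$. The other partitions are left unchanged. For a uniformly random $a_t$, each table would be split with
probability $\frac12$, because $u\ne0$. Hence, for some $a_t$, the new value of $\Phi$ is at most
$$
\sum_{u\cdot a_t=0}\Phi_\lambda+\sum_{u\cdot a_t=1}\Psi_\lambda(\omega_t)\le\tfrac12\Phi+\tfrac12\cdot\tfrac89\Phi=\tfrac{17}{18}\Phi.
$$
One Walsh-Hadamard transform evaluates the left-hand side for all $a_t$ in time $O(J2^J)$, and we take a minimiser.
The numbers $\nu(x)$ and $\Psi_\lambda(\omega)$ are obtained by sorting the points by cell and hash value, for each $\lambda$ and $\omega$.
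This gives the bound on the time. Each table adds at most $n$ pairs to $E$ in each round.

By \eqref{eq:ell} and $m\ge72$, the logarithm of the initial value of $\Phi$ is smaller than
$$
\ln(n^2m|T||B|)+J\le\frac\ell{36}+\frac{2\ell}m\le\frac\ell{18}.
$$
As $17/18<e^{-1/18}$, we have $\Phi<1$ after $\ell$ rounds. So no table has a live point at the end.

Now suppose that \eqref{eq:close} holds. For real $\alpha\le\alpha'$, the interval $(\alpha,\alpha']$ contains at most
$m(\alpha'-\alpha)+1$ points of $\frac1m\Z$. Therefore $\lfloor\alpha+s/m\rfloor\ne\lfloor\alpha'+s/m\rfloor$ for at most this many
$s\in\{0,\dots,m-1\}$. Let $I_s$ be the set of rounds $t$ in which $h_{\omega_t}(x)\ne h_{\omega_t}(y)$ for the parameters $\beta,\tau,s$. Then
$$
\frac1m\sum_{s=0}^{m-1}|I_s|\le\sum_{t=1}^\ell\Bigl(\frac{|\langle v_t^\beta(\omega_t),x-y\rangle|}\tau+\frac1m\Bigr)\le\frac{2\ell}m<J.
$$
Choose $s$ with $|I_s|<J$. There is a nonzero $u\in\F_2^J$ with $u\cdot a_t=0$ for all $t\in I_s$.
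In the table $(\beta,\tau,s,u)$, the points $x$ and $y$ share a cell throughout.
In the round in which $x$ ceases to be live there, the point $c$ chosen in this cell has the required properties.
\end{proof}

We apply Lemma \ref{lemMain} twice, first to obtain a spanner and then to obtain an embedding.

\begin{lem}\label{lemLow}
Let $m\ge72$ be an integer and let $\ell=36(1+\lceil3\ln n\rceil)$. In time
\begin{equation}\label{eq:time}
O\bigl(n^{1+150/m}\,d^7\,m\log(m\Delta)\log^2(nd)\bigr)
\end{equation}
one can compute deterministically
\begin{itemize}
\item[(i)] a set $E_0\subset X\times X$ such that for all $x,y\in X$, $x\ne y$, there is $c\in X$ with $(c,x),(c,y)\in E_0$ and
$\|x-c\|+\|c-y\|\le9m\|x-y\|$,
\item[(ii)] a matrix $A\in\{-1,1\}^{2\ell\times d}$ such that
$$
\frac{\|x-y\|}{256m}\le\frac{\|A(x-y)\|}{\sqrt\ell}\le54m\|x-y\|,\qquad x,y\in X.
$$
\end{itemize}
\end{lem}

\begin{proof}
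We assume first that $m|T|<n$.

For (i), we run Lemma \ref{lemMain} with $B=\Z_M$ and $\ell_0=36(1+\lceil\ln(n^3M)\rceil)$ rounds. We use the families
$v_t^\beta(\omega)=v(\beta+\omega)$, where $v(\cdot)$ is admissible, and any $\omega_t\in\Omega_t$. Let $E_0$ be the output.
Given $x\ne y$, put $r=\|x-y\|$ and choose $\tau\in T$ with $mr\le\tau<2mr$.
By \eqref{eq:PZ}, the mean over $\beta$ of the left-hand side of \eqref{eq:close} is at most $r$, so \eqref{eq:close} holds for some $\beta$.
We obtain $c$ with $\|x-c\|\le4mr$ and $\|c-y\|\le(4m+1)r$, which proves (i).

For (ii), we run Lemma \ref{lemMain} again, with $|B|=1$ and $\ell$ rounds. This time the families come from Lemma \ref{lemUp},
applied to $E_0$. Since $|\Omega_t'|<|\Omega_t|$, we can choose $\omega_t\in\Omega_t\setminus\Omega_t'$ in every round.
Let $E_1$ be the output and let $A_1$ be the matrix with rows $v_t(\omega_t)$. Then
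\begin{equation}\label{eq:A1}
\|A_1(x-y)\|\le4\sqrt\ell\,\|x-y\|,\qquad(x,y)\in E_0.
\end{equation}

Next we construct $A_2\in\{-1,1\}^{\ell\times d}$ with
\begin{equation}\label{eq:A2}
\tfrac1{12}\sqrt\ell\,\|x-y\|\le\|A_2(x-y)\|\le4\sqrt\ell\,\|x-y\|,\qquad(x,y)\in E_0\cup E_1.
\end{equation}
We choose its rows by Lemma \ref{lemUp}, applied to $E_0\cup E_1$, which gives the upper bound.
For $e=(x,y)$, let $b_e$ count the rows $v$ chosen so far with $|\langle v,x-y\rangle|\ge\|x-y\|/2$.
By \eqref{eq:PZ}, a uniformly random $\omega_t$ multiplies $\sum_e\exp(-b_e)$ on average by at most
$$
1-\tfrac3{16}\bigl(1-\exp(-1)\bigr)<\tfrac{15}{16}\cdot\tfrac{17}{18}.
$$
So at least $M/16$ choices multiply this sum by at most $17/18$, and we take one of them outside $\Omega_t'$.
At the end, $b_e\ge\ell/18-2\ln n\ge\ell/36$ for every $e$. This gives the lower bound in \eqref{eq:A2}.

Let $A$ consist of the rows of $A_1$ and $A_2$. By \eqref{eq:A1} and \eqref{eq:A2}, it expands the pairs in $E_0$
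by at most $6\sqrt\ell$. Together with (i) and the triangle inequality, this proves the upper bound in (ii).

For the lower bound, let $r=\|x-y\|\ge1$ and choose $\tau\in T$ with $r/256<\tau\le r/128$.
If $\|A_1(x-y)\|>\sqrt\ell\,\tau/m$, we are done. Otherwise \eqref{eq:close} holds by the Cauchy-Schwarz inequality.
Then there is $c$ with $\|x-c\|\le2\tau$ and $(c,x),(c,y)\in E_1$, and \eqref{eq:A2} yields
$$
\frac{\|A_2(x-y)\|}{\sqrt\ell}\ge\frac{\|y-c\|}{12}-4\|x-c\|\ge\frac{r-2\tau}{12}-8\tau\ge\tau>\frac r{256}.
$$

It remains to bound the time. In both runs of Lemma \ref{lemMain},
$$
2^J\le2\cdot2^{2\ell_0/m}\le8(n^3M)^{50/m}\le8Mn^{150/m},
$$
so that $|\Lambda|\le8M^2m|T|n^{150/m}$. The two runs, the removal of repeated pairs and the two applications of Lemma \ref{lemUp}
therefore take time $O(\ell_0^2\,M^3d\,m|T|\,n^{1+150/m})$. This is \eqref{eq:time}, because $M\le4d^2$,
$|T|=O(\log(m\Delta))$ and $\ell_0=O(\log(nd))$.

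If $m|T|\ge n$, we put $E_0=E_1=X\times X$, construct $A_2$ as above and take $A_1=A_2$.
Then (i) holds with $c=x$, and (ii) follows from \eqref{eq:A2}. The time $O(\ell n^2Md+d^5)$ is again bounded by \eqref{eq:time}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We remove the factor $d^7$ by working on short blocks of coordinates. With $\ell$ as in Lemma \ref{lemLow}, put
$$
m=\lceil600/\eta\rceil,\qquad K=2\ell,\qquad w=\max\bigl\{\lceil(nd)^{\eta/20}\rceil,\,4K^2\bigr\}.
$$
Suppose that the current points lie in $\Z^{d'}$ with $d'>w$. We split the coordinates into at most $2d'/w$ blocks of size at most $w$,
and apply Lemma \ref{lemLow}(ii) to the projection of the points onto each block.
Squared distances add over the blocks. Hence the resulting block diagonal matrix multiplies every distance by a factor
between $\sqrt\ell/(256m)$ and $54m\sqrt\ell$. The images are integer points in dimension at most $2Kd'/w\le d'/\sqrt w$.

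We repeat this until the dimension is at most $w$, and then apply Lemma \ref{lemLow}(ii) once more to reach dimension $K$.
As $\sqrt w\ge d^{\eta/40}$, the number $p$ of stages is at most $42/\eta$. If $d\le n^{\eta/20}$, then $p=1$.
Let $G$ be the product of the $p$ matrices. The map $g=(54m\sqrt\ell)^{-p}G$ satisfies the claim with $L=(54\cdot256\,m^2)^p$.

All the diameters are at most $(54m\sqrt\ell)^p\Delta$. By \eqref{eq:time}, every stage takes time at most
$$
C(\eta)\,n^{1+\eta/4}\,d\,w^6\log^3(nd)\log\Delta\le C(\eta)(nd)^{1+\eta}\log\Delta.
$$
Forming $G$ and the images of the points stays within the same bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We may assume that $|X|=n$. Let $g$, $G$, $L$ and $m$ be as in the previous proof. We apply Lemma \ref{lemLow}(i) to $GX\subset\Z^K$ and
transfer the pairs back to $X$. This gives a set $E_0$ of at most $C(\eta)n^{1+\eta/2}\log\Delta$ pairs,
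such that any two points $x,y\in X$ are joined by two edges of $E_0$ of total length at most $9mL\|x-y\|$.

Let $y_1,\dots,y_N$ be a list of $N=\lceil\sqrt n\rceil^2\le4n$ points of $X$ in which every point occurs.
Let $j\ge0$ be the largest integer with $8^j\le n^{\eta/4}$, and let $H$ be the $j$-th power of the graph from Lemma \ref{lemGG}, placed on this list.
It has $O(n^{1+\eta/4})$ edges. On vectors with sum zero, its normalised adjacency matrix has norm at most
$$
\kappa=(5\sqrt2/8)^j\le8^{-j/20}\le2n^{-\eta/80}.
$$

We apply Lemma \ref{lemEIO}, with accuracy $\varepsilon/100$, to the differences along the edges of $E_0$ and of $H$.
There are at most $n^2$ distinct ones. With the resulting map $h$, we define
$$
f(x)=\Bigl(h(x),\frac{\sqrt\varepsilon}{10}\,g(x)\Bigr).
$$
The dimension and the running time are as claimed. The lower bound in \eqref{eq:all} comes from $g$. The upper bound follows from
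$\|h(x)-h(y)\|\le10mL\|x-y\|$, which holds for all $x,y\in X$ by the choice of $E_0$.

It remains to count the pairs which violate \eqref{eq:JL}. For a pair $(x,y)$ from the list, write
$a=\|x-y\|^2$ and $b=\|f(x)-f(y)\|^2$. Let $\E$ and $\P$ refer to a uniformly random pair of indices,
and $\E_H$ to a uniformly random edge of $H$. For $\alpha,\beta\ge0$, the Gaussian kernel $e^{-\alpha a-\beta b}$ is positive
semidefinite with unit diagonal, so it is the Gram matrix of $N$ unit vectors. Applying the spectral bound for $H$ to
each coordinate of these vectors and summing, we get
$$
\bigl|\E\,e^{-\alpha a-\beta b}-\E_H\,e^{-\alpha a-\beta b}\bigr|\le\kappa.
$$
For $s>0$ put $\varphi_s=e^{-sa}-e^{-sb}$. The binomial formula gives, for every integer $q\ge0$,
\begin{equation}\label{eq:mix}
\E\,\varphi_s^{2q}\le\E_H\,\varphi_s^{2q}+4^q\kappa.
\end{equation}
On the edges of $H$ we have $|b-a|\le\varepsilon a/50$. Since $ue^{-u}\le1/e$, it follows that there
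$$
|\varphi_s|\le s|a-b|\,e^{-s\min(a,b)}\le\varepsilon/100.
$$
On the other hand, if $|b-a|>\varepsilon a$ and $\frac12<sa\le1$, then
$$
|\varphi_s|\ge e^{-sa}(1-e^{-\varepsilon sa})\ge e^{-1}(1-e^{-\varepsilon/2})\ge\varepsilon/10.
$$
Let $q\ge0$ be the largest integer with $(200/\varepsilon)^{2q}\le n^{\eta/80}$. By \eqref{eq:mix} and Markov's inequality,
$$
\P\bigl(|b-a|>\varepsilon a,\ \tfrac12<sa\le1\bigr)\le10^{-2q}+\kappa\Bigl(\frac{20}\varepsilon\Bigr)^{2q}
\le3\cdot10^{-2q}\le300\,n^{-\gamma}.
$$
The last step uses $(200/\varepsilon)^{2q+2}>n^{\eta/80}$ and $\ln10>2$.
Distinct points satisfy $1\le a\le\Delta^2$, so it suffices to sum this bound over $O(\log\Delta)$ values $s=2^{-i}$.
As $N\le4n$, the number of exceptional pairs is $O(n^{2-\gamma}\log\Delta)$.
\end{proof}

\begin{rem}\label{rem}
(i) Apart from the final scaling, square roots and exponentials enter our constructions only through sums of positive weights, in Lemma \ref{lemUp} and in the
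choice of $A_2$. Both applications of Markov's inequality leave room for a constant factor.
It is therefore enough to compute these sums with relative error $c/d$, for a small constant $c>0$.

(ii) The second run of Lemma \ref{lemMain} cannot be replaced by preserving the edges of the spanner alone.
For $X=\{0,e_1,\dots,e_d\}$, the star with centre $0$ approximates all distances within the factor $\sqrt2$.
The map $x\mapsto x_1+\dots+x_d$ preserves its edges exactly, but sends all the $e_i$ to one point.

(iii) Lemma \ref{lemLow} allows $m$ to grow with $n$. If $d$ and $\log\Delta$ are bounded by powers of $\log n$, the choice $m\approx\log n$
gives an embedding into dimension $O(\log n)$ with distortion $O(\log^2n)$ in deterministic time $n(\log n)^{O(1)}$.
\end{rem}

\end{document}
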